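# The optimal quasi-geodesic constant for sphere paths in outer space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horbez proved that a Hatcher–Vogtmann combing path which stays in the $\epsilon$-thick part of outer space $CV_n$ has length at most $K(d+L)$, where $d$ is the Lipschitz distance between its endpoints and $K,L$ depend on $n$ and $\epsilon$. We show that in every rank $n\ge2$ the best $K$ has order $(\log\frac1\epsilon)^{n-1}/\log\log\frac1\epsilon$. Our upper bound needs no thickness hypothesis: it bounds the length that an arbitrary combing path spends in the thick part. We also show that a change of weights makes every combing path geodesic up to an additive error.

## 1. Introduction

Points of $CV_n$ are marked metric graphs of volume one, or equivalently weighted simple sphere systems in $M=\#_nS^1\times S^2$. Let $d=\log\Lambda$ be the asymmetric Lipschitz metric. Write $\operatorname{sys}X$ for the length of a shortest loop of $X$, and call $X$ *$\epsilon$-thick* if $\operatorname{sys}X\ge\epsilon$.

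Hatcher and Vogtmann [Ha, HV] used sphere surgery to define a canonical *combing path* $\gamma$ from any point $B$ to any point $A$. Its steps come in pairs, so we index its vertices by half-integers:
$$B=B_0,\ B_{1/2},\ B_1,\ \dots,\ B_N,\ B_{N+1/2}=A .$$
As in [Ho], its length is $l(\gamma)=\sum_{t>0}d(B_t,B_{t-1/2})$.

### Previous results

**Theorem (Horbez [Ho]).** *For $n\ge2$ and $\epsilon>0$ there are $K,L$ such that every combing path contained in the $\epsilon$-thick part satisfies*
$$l(\gamma)/K-L\le d(A,B)\le l(\gamma).\tag{1}$$

To my knowledge this is the best previous result on the Lipschitz length of combing paths. Its proof loses a factor of order $1/\epsilon$ in $K$, and it says nothing about a path that enters the thin part.

Later work on surgery paths concerns the sphere graph. There they are unparametrized quasi-geodesics (Hilion–Horbez [HH]) and fellow travel uniformly (Clay–Qing–Rafi [CQR]). Both papers observe that a surgery is the reverse of a fold.

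### New results

Let $l_\epsilon(\gamma)$ be the sum of those terms $d(B_t,B_{t-1/2})$ for which $B_t$ is $\epsilon$-thick. For $0<\epsilon\le e^{-4}$ put
$$\kappa_n(\epsilon)=\frac{(\log\frac1\epsilon)^{n-1}}{\log\log\frac1\epsilon}.$$
Throughout, $n\ge2$ and $m=3n-3$. The letters $C,c$ denote positive constants that depend only on $n$ and may change from line to line.

**Theorem A.** *For all $A,B\in CV_n$ and $0<\epsilon\le e^{-4}$, the combing path from $B$ to $A$ satisfies*
$$l_\epsilon(\gamma)\le C\,\kappa_n(\epsilon)\left(d(A,B)+\log\tfrac1\epsilon\right).$$
*In particular, (1) holds with $K=C\kappa_n(\epsilon)$ and $L=\log\frac1\epsilon$.*

**Theorem B.** *For every sufficiently small $\epsilon$ there are arbitrarily long combing paths in the $\epsilon$-thick part of $CV_n$, with equilateral roses as endpoints, such that*
$$l(\gamma)\ge c\,\kappa_n(\epsilon)\,d(A,B).$$
*Hence (1) forces $K\ge c\kappa_n(\epsilon)$, whatever the value of $L$.*

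So the best multiplicative constant in (1) has order exactly $\kappa_n(\epsilon)$. In particular, (1) is false without thickness. The next theorem shows that this failure is caused by the weights.

**Theorem C.** *For all $A,B\in CV_n$ there are explicit points $\bar B_t$, in the same open simplices as the $B_t$, such that the path $\bar\gamma$ with vertices $B=\bar B_0,\bar B_{1/2},\dots,\bar B_N,A$ satisfies*
$$d(A,B)\le l(\bar\gamma)\le d(A,B)+\log\frac{28m^2}{\operatorname{sys}A}.$$
*Moreover, for $t\le u\le N$, the length of the part of $\bar\gamma$ between $\bar B_t$ and $\bar B_u$ is at most $d(\bar B_u,\bar B_t)+\log(28m^3)$.*

The proof of Theorem A bounds a sum of small powers of the weights of the surgered spheres. This device is modelled on Chazelle's $s$-energy for averaging systems [Ch1, Ch2]. We also reuse a counting argument from [Ho, §3.2]. For Theorem B we force the surgeries by controlling cut vertices of Whitehead graphs, in the spirit of the lone axes of [MP].

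## 2. Combing paths

A rank $n$ graph without vertices of valence one has all valences at most $2n$. It has at most $m$ *natural edges*, the edges obtained by ignoring vertices of valence two. Write $T_X$ for the universal cover of $X\in CV_n$. We use two standard facts.

* **(F1)** [FM] The least Lipschitz constant $\Lambda(X,Y)$ of an equivariant map $T_X\to T_Y$ is attained by a map linear on edges. It equals the maximum of $\ell_Y(\alpha)/\ell_X(\alpha)$ over loops $\alpha$. This maximum is attained on a loop crossing each edge of $X$ at most twice.
* **(F2)** (Bounded cancellation [BFH, Lemma 3.1].) Such an optimal map sends every line of $T_X$ into the $\Lambda(X,Y)$-neighbourhood of the line of $T_Y$ with the same ends.

If $X$ and $Y$ lie in a common closed simplex, the loop in (F1) crosses each edge of a common blow-up at most $2m$ times. In that case
$$\Lambda(X,Y)\le 2m/\operatorname{sys}X.\tag{2}$$

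### Spheres

An essential sphere in $\widetilde M$ partitions the space of ends $\partial F_n$ into two nonempty *halves*. Disjoint spheres are parallel exactly when they have the same halves. Two spheres *cross* if each half of one meets each half of the other.

If $Y$ is a half of $\tilde\sigma$, we say that $\tilde s$ *lies on the side $Y$* if some half of $\tilde s$ is contained in $Y$. A sphere not crossing $\tilde\sigma$ lies on exactly one side of it, unless it is parallel to $\tilde\sigma$, in which case it lies on both.

Let $\Sigma$ be the sphere system of $A$. A *sphere set* $S$ is a finite set of disjoint essential spheres in $M$, possibly parallel, with simply connected complementary regions. Let $T(S)$ be the tree dual to its lift. By Hatcher's normal form we may assume the following (see [Ho, §§1.3, 2.1] or [CQR]).

* **(N)** A lift of a sphere of $S$ and a lift of a sphere of $\Sigma$ meet in one circle if they cross, and are disjoint otherwise.

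### The path

We follow [Ho, §1.4]. A *disk* will mean a disk component of $\Sigma$ cut along $S$. Suppose each sphere of $S$ has disks attached on at most one side. A *half-step* surgers $S$ along all disks at once. The spheres obtained from $s\in S$ are its *children*, and an unsurgered sphere is its own only child. The weight of $s$ is divided equally among its essential children. The inessential children are discarded.

A *step* starts from a weighted sphere system and replaces each sphere by two parallel copies of half the weight. It then performs two half-steps, and finally merges parallel spheres, adding their weights. The points of $CV_n$ reached after the successive half-steps are $B_{1/2},B_1,\dots$. We stop at the first integer $N$ for which the system is disjoint from $\Sigma$. Consecutive vertices, including $B_N$ and $A$, are joined by segments in closed simplices.

**Lemma 1.** *Consider a half-step applied to a sphere set $S$ satisfying (N), and let $S'$ be the set of essential children.*

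*(a) Let $\tilde s,\tilde s_1,\dots,\tilde s_k$ be the boundary spheres of a complementary region $P\subset\widetilde M$, and let $U_i$ be the half of $\tilde s_i$ away from $P$. A lift $\tilde\sigma$ of a sphere of $\Sigma$ has a disk in $P$ attached to $\tilde s$ if and only if it crosses $\tilde s$ and no $\tilde s_i$. It then divides the $U_i$ into two nonempty classes.*

*If there are such disks, the essential children of $\tilde s$ correspond to the blocks of the common refinement of these divisions. Each child has the union of its block as a half. So a surgered sphere has between $2$ and $2n-1$ essential children.*

*(b) Inessential children miss $\Sigma$. The set $S'$ is a sphere set satisfying (N), and is disjoint from $S$ up to isotopy. There is an equivariant simplicial map $T(S')\to T(S)$ sending each child to its parent and respecting inherited coorientations.*

*(c) If a lifted sphere lies on a side of $\tilde\sigma$, so do its essential children. Two distinct essential children of $\tilde s$ lie on opposite sides of some $\tilde\sigma$ that crosses $\tilde s$.*

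*Proof.* (a) The first assertion follows from (N). Each disk separates $P$. The children of $\tilde s$ cut off the components of $P$ cut along the disks attached to $\tilde s$. A child is essential exactly when its component contains some $\tilde s_i$.

(b) Suppose $\tilde\sigma$ meets a child of a surgered sphere $\tilde s$. The piece of $\tilde\sigma$ in $P$ is not a disk, so it also meets some $\tilde s_i$ in the component cut off by that child. Hence the child is essential. Since $\tilde\sigma$ crosses both $\tilde s$ and $\tilde s_i$, it crosses the child. This proves (N).

For a surgered $s$, let $\mathcal N_s$ be a one-sided regular neighbourhood of the union of $s$ and its disks. It is bounded by $s$ and its children. A region complementary to the set of all children consists of one component of $M\setminus(S\cup\bigcup\mathcal N_s)$, together with those $\mathcal N_s$ adjacent to it across $s$. Send this region to the old region containing that component.

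This defines the required map on dual graphs, and so on dual trees. Inessential children give terminal edges, which we delete. The action on $T(S')$ is free because the action on $T(S)$ is. So $S'$ is a sphere set.

(c) A sphere parallel to $\tilde\sigma$ is not surgered. The children of any other sphere disjoint from $\tilde\sigma$ stay in the same component of $\widetilde M\setminus\tilde\sigma$. Two distinct children come from parts of $\tilde s$ separated by a surgery circle $\tilde s\cap\tilde\sigma$, and so lie on opposite sides of this $\tilde\sigma$. ∎

With the weights as edge lengths, the map in (b) is $2n$-Lipschitz. So for $t<N$,
$$d(B_{t+1/2},B_t)\le\log 2n,\qquad \operatorname{sys}B_{t+1/2}\ge \operatorname{sys}B_t/2n.\tag{3}$$
By (a), the sequence of sphere systems depends neither on the weights nor on the chosen representatives.

### Regular steps

Consider the tree dual to the intersection circles in a sphere of $\Sigma$. Doubling bisects its edges, and a half-step removes its terminal edges. Thus the disks of the first half-step are on the outer sides of the doubled spheres, and those of the second are on the inner sides. In particular both half-steps are defined.

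Call a step *regular* if no sphere of $\Sigma$ meets the system in exactly one circle. In a regular step, the two half-steps remove precisely the two copies of each circle that bounded a disk. So both copies of a sphere $s$ are cut along the same circles. Each resulting piece of $s$ gives a pair of capped spheres cobounding a product region, as noted in [Ho, §1.4].

An essential pair is dual to a two-edge segment which maps homeomorphically onto the edge dual to $s$. It receives at least the fraction
$$\delta=(2n)^{-2}$$
of the weight of $s$. Consequently **the graph map of a regular step sends natural vertices to natural vertices**, and it covers the edge dual to $s$ at least twice exactly when $s$ is surgered.

A regular step strictly decreases the number of intersection circles with $\Sigma$. Any other step at most doubles this number and makes a further sphere of $\Sigma$ permanently disjoint from the system. In particular $N$ is bounded in terms of $n$ and the initial number of circles.

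## 3. The pulled-back metric and Theorem C

Let $S_t$ be the sphere system of $B_t$, let $G_t$ be its dual graph, and let $T_t$ be the universal cover of $G_t$. Write $w_t$ for the weights.

Define a second metric $x_t$ on $G_t$. Put $x_0=w_0$. Doubling halves lengths and merging adds them, as for weights. In a half-step, however, **each essential child inherits the full length of its parent**. Then $x_t\ge w_t$. Let $V_t$ be the total $x_t$-length of $G_t$.

For these metrics Lemma 1(b) gives equivariant maps $f_{u,t}:T_u\to T_t$, for $t\le u$, which are isometric on the edges of a subdivision. By Lemma 1(c), the set $\Sigma_t$ of spheres of $\Sigma$ that meet $S_t$ is nonincreasing in $t$.

**Lemma 2.** *Let $e$ be a natural edge of $T_u$.*

*(a) If $t\le u$ and $\Sigma_t=\Sigma_u$, then $f_{u,t}$ is injective on $e$.*

*(b) In all cases, $e$ is a union of at most two arcs on which $f_{u,0}$ is injective.*

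*Proof.* Call a point *generic* if none of its images is a vertex of any of the subdivided trees involved. If $f_{u,t}$ is not injective on an arc, it folds that arc, so it identifies two generic points.

Suppose distinct generic points $p,q\in e$ have the same image at some time, and let $r<u$ be the latest such time. By Lemma 1(c), some $\tilde\sigma$ crosses the sphere of their common image at time $r$, and the spheres of their images at all times in $(r,u]$ lie on opposite sides of $\tilde\sigma$. At time $u$ both spheres are the one dual to $e$. So this sphere is parallel to $\tilde\sigma$. In particular $\sigma\in\Sigma_r\setminus\Sigma_u$, which proves (a).

For (b), assume that such a pair exists. Note that $\tilde\sigma$ is determined by $e$. Let $t^*$ be the first time with $\sigma\notin\Sigma_{t^*}$. Then $r<t^*\le u$ for every pair as above, so $f_{u,t^*}$ embeds $e$.

The system $S_{t^*}$ is disjoint up to isotopy from $S_{t^*-1/2}$, which crosses $\sigma$. So it contains no sphere parallel to $\sigma$. Hence the edges of $T_{t^*}$ on the two sides of $\tilde\sigma$ form two subtrees meeting in one vertex. These subtrees cut $f_{u,t^*}(e)$ into at most two arcs, and $p,q$ never belong to the same arc. ∎

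**Lemma 3.** *For every $u\le N$ we have $V_u\le14m\,\Lambda(A,B)$.*

*Proof.* Put $\Lambda=\Lambda(A,B)\ge1$, and let $g:T_A\to T_0$ be an optimal map.

First suppose that an edge $\tilde s$ of $T_0$ crosses an edge $\tilde\tau$ of $T_A$, and that $p\in\tilde s$ and $z'\in\tilde\tau$ are interior points. Choose a component of $T_0\setminus\{p\}$ not containing $g(z')$. Its set of ends meets both halves of $\tilde\tau$. So some line of $T_A$ through $z'$ has its $T_0$-realization in this component. By (F2),
$$\operatorname{dist}(p,g(z'))\le\Lambda.\tag{4}$$

Now let $e$ be a natural edge of $T_u$. Let $z$ be a vertex of $T_A$ whose region meets the sphere $e$. Take a generic $p\in e$, and let $\tilde s$ be the edge containing $f_{u,0}(p)$. If $\tilde s$ crosses no edge of $T_A$, it is never surgered and has the same halves as $e$. At most one edge of $T_0$ has those halves.

Otherwise let $\tilde\tau$ be an edge crossed by $\tilde s$, chosen combinatorially nearest to $z$. We claim that at most one edge lies between $z$ and $\tilde\tau$.

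If not, let $\tilde\sigma_1,\tilde\sigma_2$ be the first two such edges, and let $Y_1\supsetneq Y_2$ be their halves away from $z$. Then $\tilde s$ lies on the side $Y_2$, so $e$ has a half contained in $Y_2$ by Lemma 1(c). Thus $e$ lies on the side $Y_1$, and is disjoint from and not parallel to $\tilde\sigma_1$. This is impossible, since $e$ meets the region of $z$.

Edges of $T_A$ have length at most one. By the claim and (4), $f_{u,0}(e)$ lies in the union of one edge and the ball of radius $3\Lambda$ about $g(z)$. An embedded arc in this set has length at most $6\Lambda+1\le7\Lambda$. By Lemma 2(b), $x_u(e)\le14\Lambda$. ∎

**Proof of Theorem C.** Put $\bar B_t=(G_t,x_t/V_t)$. The maps $f_{u,t}$ give $d(\bar B_u,\bar B_t)\le\log(V_u/V_t)$. So the part of $\bar\gamma$ between $B$ and $\bar B_N$ has length at most $\log V_N$. Lemma 3 and (2) now give the upper bound on $l(\bar\gamma)$. The lower bound is the triangle inequality.

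Let $A^*$ be $\Sigma$ with equal weights, so that $\operatorname{sys}A^*\ge1/m$. Replacing $A$ by $A^*$ does not change the metrics $x_t$. By Lemma 3 and (2),
$$V_N\le14m\,\Lambda(A^*,B)\le28m^3\,\Lambda(\bar B_N,B).$$
This proves the last assertion for $(t,u)=(0,N)$. By the triangle inequality, the excess of length over distance cannot increase on passing to a subpath. ∎

## 4. The energy estimate

In this section $t$ ranges over a finite interval $I$ of integers. We are given connected rank $n$ graphs $G_t$ with all valences at least three. They carry positive edge lengths $x_t$ and positive edge weights $w_t$ of total weight one. We are also given homotopy equivalences $f_t:G_{t+1}\to G_t$ with the following properties.

* **(U1)** Every composite of the $f_t$ sends each edge to a nontrivial immersed edge path.
* **(U2)** The length $x_{t+1}(e')$ is the $x_t$-length of $f_t(e')$.
* **(U3)** The weight of each edge $e$ of $G_t$ is divided among its *occurrences* in the paths $f_t(e')$, each receiving at least the fraction $\delta$. The weight $w_{t+1}(e')$ is the total received by the occurrences in $f_t(e')$.

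An edge has at most $1/\delta$ occurrences. It *splits* if it has at least two. Let $G_t[r]$ be the union of the edges of length at most $r$. Fix $\lambda\ge4$ and put $\theta=1/\lambda$.

**Proposition 4.** *Suppose that $G_{\min I}[r_-]$ is a forest, where $r_->0$, and that all edges of all the $G_t$ have length at most $r_+$. Put $\Delta=\log(r_+/r_-)$. Then*
$$\sum_t\ \sum_{e\subset G_t\text{ splits}}w_t(e)^\theta\ \le\ C\lambda^{n-1}\Big(1+\frac{\Delta}{\log\lambda}\Big).$$

### Windows and strands

The *core* of a graph is the union of its immersed loops. For a subgraph $Z\subset G_t$, let $\mathcal F(Z)$ be the free factor system given by its noncontractible components. We identify fundamental groups using the $f_t$.

Free factor systems are ordered by inclusion up to conjugacy. The sum of $2\operatorname{rank}-1$ over the factors is strictly monotone, so a strict chain has at most $2n$ terms. A core subgraph $H\subset G_t$ lies in $Z$ exactly when $\mathcal F(H)\le\mathcal F(Z)$.

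A family of subgraphs $Z_t\subset G_t$ is *invariant* if $f_t(Z_{t+1})\subset Z_t$. Then $\mathcal F(Z_t)$ is nonincreasing, so it changes fewer than $2n$ times. By (U2), the family $G_t[r]$ is invariant for every $r$.

For $R\ge2$, an *$R$-window* is a maximal interval of times on which $\mathcal F(G_t[R^j])$ is constant for every $j\in\mathbb Z$. Only scales $R^j$ between $r_-$ and $r_+$ can cause a change. So the number $N_R$ of $R$-windows satisfies
$$N_R\le C(1+\Delta/\log R).\tag{5}$$

A *strand* $\mathcal H=(H_t)_{t\in J}$ is a family of connected core subgraphs, over an interval $J$, such that the $f_t$ restrict to homotopy equivalences $H_{t+1}\to H_t$. These restrictions are surjective. The whole sequence $\mathcal G=(G_t)$ is a strand.

Let $\mu(H_t)$ be the greatest length of an edge of $H_t$. Inside a $2$-window, the truth of the inequality $\mu(H_t)\le2^j$ does not depend on $t$. So
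$$\mu(H_{t'})\le2\mu(H_t)\quad\text{for $t,t'$ in the same $2$-window.}\tag{6}$$

A *substrand* $\mathcal K$ of $\mathcal H$ is a strand over a subinterval, with $K_t\subset H_t$. Say that an edge of $H_t$ *splits in $\mathcal H$* if it has at least two occurrences in the images of edges of $H_{t+1}$. Define
$$E(\mathcal K,\mathcal H)=\sum_t\ \sum_{\substack{e\subset K_t\\ e\text{ splits in }\mathcal H}}w_t(e)^\theta,\qquad E(\mathcal H)=E(\mathcal H,\mathcal H),$$
where $t$ and $t+1$ are required to be times of $\mathcal K$. Clearly $E(\mathcal K,\mathcal H)\le E(\mathcal K,\mathcal G)$. We must bound $E(\mathcal G)$. Each single time contributes at most $m$.

**Lemma 5.** *Every strand satisfies $E(\mathcal K,\mathcal G)\le C\lambda\,(1+E(\mathcal K))$.*

*Proof.* Put $\Phi_t=\sum_{e\subset K_t}w_t(e)^\theta\in[0,m]$. All the weight of $K_{t+1}$ comes from $K_t$. By subadditivity of $z\mapsto z^\theta$, the number $\Phi_{t+1}$ is at most the sum of the $\theta$-th powers of the weights given to occurrences in edges of $K_{t+1}$. An edge of $K_t$ of weight $w$ contributes to that sum at most:

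* $w^\theta$, if it does not split;
* $(1-\delta)^\theta w^\theta\le(1-\delta\theta)w^\theta$, if it splits, but not in $\mathcal K$;
* $\delta^{-1}w^\theta$, if it splits in $\mathcal K$.

Summing over $t$ gives $\delta\theta\,E(\mathcal K,\mathcal G)\le m+\delta^{-1}E(\mathcal K)$. ∎

**Lemma 6.** *Let $\mathcal H$ be a strand whose times lie in one $2$-window. There is a collection of at most $C$ substrands $\mathcal K$ such that*
$$E(\mathcal H)\le C+C\sum_{\mathcal K}E(\mathcal K,\mathcal H),$$
*and each of them has the following properties.*

*(a) At all times of $\mathcal K$ we have $\mu(K_t)<\mu(H_t)$. In particular $\mathcal K$ has smaller rank than $\mathcal H$.*

*(b) If $\mathcal K$ has rank one, then $K_t\to G_{t'}$ is an immersion for every time $t$ of $\mathcal K$ and every $t'\le t$.*

*(c) If $\mathcal K$ has rank one and first time $t$, then $E(\mathcal K,\mathcal H)\le C\mu(H_t)/\mu(K_t)$.*

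*Proof.* Let $t_1$ be the last time of $\mathcal H$. The edges of $H_{t_1}$ map to at most $m$ immersed paths in $H_t$. Let $y_t(e)\ge1$ be the total number of times these paths cross $e$. Then $y_t(e)$ is the sum of $y_{t+1}(e')$ over the occurrences of $e$ in edges $e'$ of $H_{t+1}$. So the subgraphs
$$Z_t(b)=\bigcup\{e\subset H_t:\ y_t(e)>b\}$$
form an invariant family for each $b$. By (U2) and (6),
$$\sum_{e\subset H_t} y_t(e)x_t(e)\le2m\,\mu(H_t).\tag{7}$$

*Choice of the substrands.* Let $b\ge1$. The paths cross edges outside $Z_t(b)$ at most $mb$ times in total. So they have at most $2mb$ maximal subpaths in $Z_t(b)$. An immersed path in a graph crosses an edge outside the core at most twice. Therefore
$$Z_t(4mb)\subset\operatorname{core}Z_t(b).\tag{8}$$

Put $b_i=2m(4m)^i$ for $0\le i\le2n$. Cut the times of $\mathcal H$ into at most $C$ intervals on which all the systems $\mathcal F(Z_t(b_i))$ are constant. The steps between these intervals contribute at most $C$ to $E(\mathcal H)$.

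Fix one interval. A strict chain has at most $2n$ terms, so $\mathcal F(Z_t(b_i))=\mathcal F(Z_t(b_{i+1}))$ for some $i$. By (8),
$$Z_t:=Z_t(b_{i+1})=\operatorname{core}Z_t(b_i).$$
This is an invariant family of core graphs, possibly empty, with constant free factor system. Its components therefore form at most $n$ strands, and these are our substrands. By (7), a longest edge of $H_t$ has $y_t\le2m$, so it is not in $Z_t$. This proves (a).

*The edges outside $Z_t$.* Put $b=b_{i+1}$ and
$$\Psi_t=\sum_{e\subset H_t,\ e\not\subset Z_t}(y_t(e)-1)\,w_t(e)^\theta\in[0,mb].$$
Bound $\Psi_{t+1}$ by subadditivity, as in Lemma 5.

* An edge $e\not\subset Z_t$ with $k$ occurrences in $H_{t+1}$ contributes at most $(y_t(e)-k)w_t(e)^\theta$.
* An edge $e\subset Z_t$ that does not split in $\mathcal H$ contributes nothing, because its only occurrence in $H_{t+1}$ is in an edge of $Z_{t+1}$.
* Any other edge $e\subset Z_t$ contributes at most $(b/\delta)w_t(e)^\theta$.

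Sum over the interval. The edges outside $Z_t$ then contribute at most $mb+(b/\delta)\sum_{\mathcal K}E(\mathcal K,\mathcal H)$ to $E(\mathcal H)$. This proves the main inequality.

*Circles.* Suppose $K_t$ is a circle. Each of its edges is crossed more than $4mb_i$ times, by at most $2mb_i$ immersed subpaths in a graph with core $K_t$. One of these subpaths crosses an edge three times, so it takes every turn of $K_t$. Now (b) follows from (U1).

Each subpath crosses any two edges of $K_t$ equally often, up to an error of one. So the values of $y_t$ on $K_t$ differ by at most $2mb_i$, and hence by a factor of at most two. By (7),
$$\sum_{e\subset K_t}y_t(e)\le4m^2\mu(H_t)/\mu(K_t).$$
By (b), the map $K_{t+1}\to K_t$ is a homeomorphism. So from $t$ to $t+1$ the sum on the left drops by at least the number of edges of $K_t$ that split in $\mathcal H$. Every term of $E(\mathcal K,\mathcal H)$ is at most one, and (c) follows. ∎

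By Lemmas 5 and 6 and induction on $k$, a strand of rank $k$ inside a $2$-window satisfies
$$E(\mathcal H)\le C\lambda^{k-1},\qquad E(\mathcal H,\mathcal G)\le C\lambda^k.\tag{9}$$
In the base case $k=1$, the collection in Lemma 6 is empty. It remains to gain the factor $\log\lambda$.

### Proof of Proposition 4

Let $R$ be a power of two with $\sqrt\lambda\le R<2\sqrt\lambda$. Every $2$-window lies in an $R$-window.

*Persistent circles.* Fix an $R$-window $W$. The systems $\mathcal F(G_t[R^j])$, for $j\in\mathbb Z$, form a chain independent of $t\in W$. Let $\mathcal Z(W)$ be the set of their rank one factors. It has at most $2n^2$ elements.

Each $\alpha\in\mathcal Z(W)$ is represented by an embedded circle $\alpha_t\subset G_t$ for every $t\in W$. Call $t\in W$ *legal for $\alpha$* if $\alpha_t\to G_{t'}$ is an immersion for all earlier $t'\in W$. In that case the map is a homeomorphism onto $\alpha_{t'}$.

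So the legal times form an initial interval of $W$. Over this interval the circles form a strand $\mathcal A_\alpha$ with $E(\mathcal A_\alpha)=0$. Let $D_t$ be the contribution of time $t$ to $\sum_\alpha E(\mathcal A_\alpha,\mathcal G)$. By Lemma 5,
$$\sum_{t\in W}D_t\le C\lambda.\tag{10}$$

*Full strands.* Call $\mathcal H$ *full* if, at each of its times, $H_t$ is the core of a component of $G_t[\mu(H_t)]$. We use the following observation.

> (∗) If $\mathcal H$ is full of rank $k$, if $\mathcal K$ is a substrand of rank $k-1$, and if $\mu(K_t)\le r<\mu(H_t)$, then $K_t$ is the core of a component of $G_t[r]$.

Indeed, consider the core of the component of $G_t[r]$ containing $K_t$. It lies in $H_t$ by fullness, and it omits the longest edges of $H_t$. So its rank is at most $k-1$, and it equals $K_t$.

We claim that a full strand of rank $k\ge2$, over an interval $J$ inside a $2$-window, satisfies
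$$E(\mathcal H)\le C\lambda^{k-2}\Big(R+\sum_{t\in J}D_t\Big).\tag{11}$$
We use induction on $k$ and estimate the terms given by Lemma 6.

Let $k=2$. Each $\mathcal K$ is a circle; let $t$ be its first time. If $\mu(H_t)\le R\mu(K_t)$, then $E(\mathcal K,\mathcal H)\le CR$ by Lemma 6(c). Otherwise some $R^j$ lies in $[\mu(K_t),\mu(H_t))$. By (∗), the class of $\mathcal K$ belongs to $\mathcal Z(W)$, where $W$ is the $R$-window containing $J$. All times of $\mathcal K$ are legal for this class by Lemma 6(b). So $E(\mathcal K,\mathcal H)\le\sum_{t\in J}D_t$.

Let $k\ge3$. A substrand of rank at most $k-2$ contributes at most $C\lambda^{k-2}$ by (9). A substrand of rank $k-1$ is full by (∗) and Lemma 6(a). Lemma 5 and the induction hypothesis bound its contribution as required. This proves (11).

Apply (11) to $\mathcal G$ on each $2$-window, and add at most $m$ for each step between windows. By (10) and (5),
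$$E(\mathcal G)\le C\lambda^{n-2}(RN_2+\lambda N_R)\le C\lambda^{n-1}\Big(1+\frac\Delta{\log\lambda}\Big).\qquad\blacksquare$$

## 5. Proof of Theorem A

Put $\lambda=\log(1/\epsilon)$ and $\eta=\epsilon/(2nm)$. Call an integer $t\in[0,N]$ *good* if $\operatorname{sys}B_t\ge\epsilon/2n$.

By (3), if $t\le N$ and $B_t$ is $\epsilon$-thick, then $\lceil t\rceil$ is good. The final segment counts in $l_\epsilon(\gamma)$ only if $A$ is $\epsilon$-thick. So (2) and (3) give
$$l_\epsilon(\gamma)\le C\cdot\#\{\text{good times}\}+\lambda+\log2m.\tag{12}$$

Cut the integer times into at most $m+1$ intervals on which $\Sigma_t$ is constant. Take one that contains a good time, discard the times before its first good time, and call the result $I$.

All steps within $I$ are regular. By the description of regular steps and Lemma 2(a), the graphs $G_t$ for $t\in I$ satisfy (U1)–(U3).

At a good time, the edges of weight less than $\eta$ form a forest. Since $x_t\ge w_t$, we may take $r_-=\eta/2$. By Lemma 3 we may take $r_+=14m\Lambda(A,B)$. Proposition 4 gives
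$$E(\mathcal G)\le C\frac{\lambda^{n-1}}{\log\lambda}\,\big(d(A,B)+\lambda\big).\tag{13}$$

We now count as in [Ho, §3.2]. At a good time, the spheres of weight at least $\eta$ form a simple system. Until one of them is surgered, they all persist and their weights do not decrease. At most $C$ sphere systems contain a given simple system, since each is obtained by blowing up vertices of its dual graph. No system recurs within $I$, because regular steps decrease the intersection number.

Hence, within $C$ steps after any good time, either $I$ ends or an edge of weight at least $\eta$ splits. Such an edge contributes at least $\eta^{1/\lambda}\ge1/(2enm)$ to $E(\mathcal G)$. So $I$ contains at most $C(1+E(\mathcal G))$ good times. Together with (12) and (13), this proves the theorem. ∎

## 6. Proof of Theorem B

For a basis $a=(a_1,\dots,a_n)$, let $\Gamma(a)$ be its equilateral rose and $s_k$ the sphere dual to $a_k$. Denote by $k^\pm$ the direction of the letter $a_k^{\pm1}$ at the base vertex. Let $U_k^\pm\subset\partial F_n$ be the set of infinite reduced words starting with that letter. Primes denote the same objects for a basis $a'$.

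A cyclically reduced word *takes the turn* $\{y^{-1},z\}$ if it contains $yz$ cyclically. Its *Whitehead graph* has the $2n$ directions as vertices and its turns as edges.

### 6.1 The moves

For $1\le j<n$ define moves $a\mapsto a'$ by
$$\tau_j:\quad a'_k=a_k\ \ (k\le j),\qquad a'_k=a_{k-1}^{-1}a_k\ \ (k>j),$$
$$\rho:\quad a'_k=a_ka_{k+1}^{-1}\ \ (k<n),\qquad a'_n=a_n.$$
The relabelling $a_k\leftrightarrow a_{n+1-k}^{-1}$ exchanges $\rho$ and $\tau_1$. We call it *the symmetry*.

Consider $\tau_j$, and put $Y_k=U_k^+\cup\dots\cup U_n^+$. Blow up the vertex of $\Gamma(a)$ into a path $c_j\cdots c_{n-1}$ issuing from the base vertex. Let the edge $a_k$ start at the end of $c_k$ for $j\le k<n$, and let the edge $c_n:=a_n$ start at the end of $c_{n-1}$. All other edge ends stay at the base vertex.

Collapsing the edges $a_j,\dots,a_{n-1}$ gives $\Gamma(a')$ with $c_k=a'_k$, because $a_k=a'_j\cdots a'_k$. So for $k\ge j$, the set $Y_k$ consists of the $a'$-words starting with $a'_j\cdots a'_k$. In particular $Y_k$ is a half of a lift of $s'_k$, and
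$$a_kU'^+_{k+1}=Y_{k+1},\qquad a_kU'^-_k=\partial F_n\setminus Y_k\qquad(j\le k<n).\tag{14}$$
Also $U'^+_j=Y_j$, and $U'^\pm_k=U_k^\pm$ for $k<j$.

Given the target system $\Sigma$, consider the following property of a basis. It is invariant under the symmetry.

* **(P)** For each $1\le k<n$, some lift of a sphere of $\Sigma$ has $U_k^-$ and $U_{k+1}^+$ in opposite halves.

**Lemma 7.** *Let $a\mapsto a'$ be a move, and suppose $a'$ satisfies (P). Then $a$ satisfies (P). If the move is $\tau_j$ and no $s'_i$ belongs to $\Sigma$, then the system of $\Gamma(a)$ has a disk attached in each direction $k^+$ with $j\le k<n$.*

*Proof.* By the symmetry, assume the move is $\tau_j$. For $k<j$ we have $U_k^-=U'^-_k$ and $U^+_{k+1}\subset U'^+_{k+1}$, so (P) persists.

For $k\ge j$, translate the sphere given by (P) by $a_k$. By (14), the translate $\tilde\sigma$ has $Y_{k+1}$ and $\partial F_n\setminus Y_k$ in opposite halves. This proves (P).

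If $\sigma$ is not one of the $s'_i$, then neither $Y_k$ nor $Y_{k+1}$ is a half of $\tilde\sigma$. So both halves of $\tilde\sigma$ meet $U_k^+$. Thus $\tilde\sigma$ crosses the edge in direction $k^+$ and no other edge at the base vertex. Apply Lemma 1(a). ∎

To exclude other disks we use Whitehead's cut vertex argument.

**Lemma 8.** *Let $v$ be a conjugacy class represented by a loop missing $\sigma\in\Sigma$. Suppose a lift $\tilde\sigma$ has a disk attached in direction $\xi$. Then no turn of $v$ joins the two classes into which $\tilde\sigma$ divides the other directions.*

*Proof.* Such a turn would give an axis of a conjugate of $v$ with ends in opposite halves of $\tilde\sigma$. ∎

### 6.2 Rank at least three

Let $n\ge3$, and fix integers $q\ge2$ and $p\ge1$. Define sequences of moves, read from left to right, by
$$\omega_n=\text{empty},\qquad \omega_j=(\tau_j\,\omega_{j+1})^q .$$
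Start from $B=\Gamma(a)$ and apply
$$(\omega_1\,\tau_1\,\rho^n)^p.\tag{15}$$
Let $u$ be the final basis. Put $v_1=u_nu_1^2$ and $v_2=u_nu_1^3$, and let $A$ be the equilateral rose of the basis
$$(v_1,u_2,\dots,u_{n-1},v_2).$$
Every sphere of its system $\Sigma$ is missed by $v_1$ or by $v_2$.

For $2\le k\le n-1$, the sets $U_k^\pm$ of the basis $u$ are halves of lifts of spheres of $\Sigma$. Every pair $\{k,k+1\}$ contains such an index, so $u$ satisfies (P). By Lemma 7, so do all bases in the sequence.

**Lemma 9.** *Except possibly for the last $n$ moves, the combing path from $B$ to $A$ performs the moves (15), one per step. In a step $\tau_j$, each $s_k$ with $j\le k<n$ gives half its weight to $s'_k$ and half to $s'_{k+1}$. Every other $s_k$ gives all its weight to $s'_k$. The rule for $\rho$ is the symmetric one.*

*Proof.* *The turns of $v_1$ and $v_2$.* Group the directions into *gates*
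$$g_0=\{1^+\},\qquad g_k=\{k^-,(k+1)^+\}\ \ (1\le k<n),\qquad g_n=\{n^-\}.$$
The symmetry exchanges $g_k$ and $g_{n-k}$. Call a cyclic word *legal* if each of its turns joins distinct gates.

Rewrite a legal $a'$-word in the basis $a$, for a move $\tau_j$. In its old turns, $(k+1)^+$ is replaced by $k^-$ for $k\ge j$, and the other directions are unchanged. Each letter $a'_{k+1}$ with $k\ge j$ creates a new turn $\{k^+,(k+1)^+\}$.

So there is no cancellation and the word stays legal. Every letter that occurred still occurs, and every pair of gates that was joined is still joined. The same holds for $\rho$, where a letter $a'_k$ with $k<n$ produces the letter $a_{k+1}$ and the turn $\{k^-,(k+1)^-\}$.

In the basis $u$, both $v_i$ are legal because $n\ge3$. Both contain the first letter, and both join $g_0$ to $g_1$ and to $g_n$. Rewrite them backwards through the final $\rho^n$. From then on, both contain all letters and join all consecutive gates of the cycle $g_0,g_1,\dots,g_n,g_0$.

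Now consider a move $\tau_j:a\mapsto a'$ of (15). We claim that, in the basis $a$, the Whitehead graph of each $v_i$ contains
$$\text{the cycle }\ 1^+,1^-,2^-,\dots,n^-,1^+\qquad\text{and the path }\ 1^+,2^+,\dots,n^+ .$$
For $j=1$, the cycle comes from the cycle of gates and the path consists of new turns. Both are preserved by rewriting through any $\tau_j$. Each maximal run of $\tau$-moves in (15) ends with $\tau_1$, so the claim follows by backward induction.

If $j>1$, the next move is also a $\tau$-move, so the claim holds for $a'$ too. The turn $\{j^+,(j+1)^+\}$ of $a'$ then gives the turn $\{j^+,j^-\}$ of $a$.

Hence the subgraph spanned by $1^+,\dots,j^+,1^-,\dots,n^-$ is $2$-connected. Indeed it contains the cycle and, if $j>1$, the arc $1^+,\dots,j^+,j^-$ joining two distinct vertices of the cycle. The remaining vertices are attached to it by the path $j^+,\dots,n^+$.

*The surgeries.* By Lemma 8, disks can be attached only in the directions $k^+$ with $j\le k<n$. Each disk at $k^+$ must separate $(k+1)^+,\dots,n^+$ from the remaining directions.

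Both $v_i$ contain all letters of $a'$, so no $s'_k$ is in $\Sigma$. By Lemma 7, disks do occur in all these directions.

By Lemma 1(a), the essential children of $s_k$ are then the two spheres with halves $Y_k$ and $Y_{k+1}$. These are $s'_k$ and $s'_{k+1}$. No sphere has disks on both sides, so the step is regular. The two copies of $s_k$ undergo this same surgery, one in each half-step. This proves the lemma for $\tau_j$.

The argument for $\tau_1$ used only (P), the cycle of gates and the presence of all letters. By the symmetry it applies to every $\rho$ before the last $n$ moves. ∎

**Thickness.** Write $w_k$ for the current weight of the $k$-th sphere. A move multiplies each $w_k$ by at least $1/2$. At the start of every block $\omega_1$ we have $w_1\ge2^{-n}$. This holds initially, and $\rho^n$ carries at least the fraction $2^{-n}$ of every weight to the first sphere.

During a block $\omega_j$ with $j<n$, the weight $w_j$ is halved exactly $q$ times. Each halving passes the lost weight to $w_{j+1}$, just before a block $\omega_{j+1}$ starts. By induction on $j$,
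$$w_j\ge2^{-n-(j-1)q}$$
at the start of every block $\omega_j$, and $w_j\ge2^{-n-jq}$ throughout it. This includes the empty blocks $\omega_n$.

Every time outside the blocks $\omega_j$ comes at most $2n$ moves after such a block or after time zero. So all weights are at least $2^{-nq-3n}$ during the steps described by Lemma 9.

After those steps, the position of the current rose relative to $A$ depends only on $n$. So at most $C$ steps remain. By (3), all vertices of the combing path are $2^{-nq-C}$-thick. Loop lengths are affine along each segment, so the whole path is $2^{-nq-C}$-thick.

**Length.** A step $\tau_j$ halves the length of the loop $a_j=a'_j$. It therefore contributes at least $\log2$ to $l(\gamma)$. The block $\omega_1$ has between $q^{n-1}$ and $nq^{n-1}$ moves, so
$$l(\gamma)\ge p\,q^{n-1}\log2.\tag{16}$$

**Distance.** By induction on $h$, after $h$ consecutive $\tau$-moves the $k$-th basis element has length at most $(h+1)^{k-1}$ in the original basis. So the distance from the final to the initial equilateral rose of a period of (15) is at most $C\log q$. Also $d(A,\Gamma(u))\le\log4$. Thus
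$$d(A,B)\le Cp\log q.\tag{17}$$

### 6.3 Rank two

Let $n=2$ and write $\tau=\tau_1$. Apply $(\tau^{2q}\rho^{2q})^p\tau\rho$ to $B=\Gamma(a)$. Let $u$ be the final basis and put $A=\Gamma(u)$. Property (P) holds for $u$, hence for all bases in the sequence.

Each sphere of $\Sigma$ is missed by $v_1=u_1^{-1}$ or by $v_2=u_2$. In every basis $a$ of the sequence, these are positive words in $a_1^{-1}$ and $a_2$. Before the last two moves, both words contain both letters.

Consider a move $\tau:a\mapsto a'$ before the last two moves. Each $v_i$ is a positive word in $a_1^{-1}$ and $a_1^{-1}a_2$ that uses both. So its Whitehead graph in the basis $a$ contains the path $2^+,1^+,1^-,2^-$. By Lemma 8, disks can be attached only at $1^+$ and $1^-$. In both cases Lemma 1(a) shows that the essential children are $s'_1$ and $s'_2$.

There is a disk at $1^+$ by Lemma 7. The automorphism inverting $a_1$ and $a_2$ represents $-I\in\operatorname{Out}(F_2)=GL_2(\mathbb Z)$, as does the automorphism inverting $u_1$ and $u_2$. It therefore permutes the partitions defined by the lifts of $\Sigma$. It also exchanges $U_k^+$ and $U_k^-$. So there is a disk at $1^-$ too.

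By (N), there are no disks between parallel spheres. Hence one half-step surgers both copies of $s_1$. It performs the move $\tau$, halves $w_1$, and leaves exactly two copies of $s'_1$. If the next move is again $\tau$, the second half-step performs it in the same way. The case of $\rho$ is symmetric.

The exponents are even, so the combing path performs $(\tau^{2q}\rho^{2q})^p$, one move per half-step. Each block starts with weight at least $1/2$ on the sphere that it surgers. So all weights stay at least $2^{-2q-1}$, and afterwards only boundedly many steps remain. As in §6.2, the path is $2^{-nq-C}$-thick and satisfies (16) and (17).

### 6.4 Conclusion

In every rank, our paths are $2^{-nq-C_0}$-thick for a constant $C_0=C_0(n)$. Given a sufficiently small $\epsilon$, let $q\ge2$ be the largest integer with $2^{-nq-C_0}\ge\epsilon$. Then $q$ is comparable to $\log(1/\epsilon)$, and the paths are $\epsilon$-thick. By (16) and (17),
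$$l(\gamma)\ge c\,\frac{q^{n-1}}{\log q}\,d(A,B)\ge c\,\kappa_n(\epsilon)\,d(A,B).$$
Finally, $l(\gamma)\to\infty$ as $p\to\infty$. ∎
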